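\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\Pro{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\1{\mathds 1}
\newcommand\eps{\varepsilon}
\newcommand\supp{\operatorname{supp}}
\newcommand\Capa{\operatorname{Cap}}
\newcommand\rhoext{\rho_{\rm ext}}
\newcommand\FSCE{F_{\rm SCE}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\d}{\,{\rm d}}

\begin{document}
\title[Mass, screening and support of the dual charge]{Mass, screening and support of the dual charge in the Optimal Transport with Coulomb cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the \emph{dual charge} of the multimarginal optimal transport with Coulomb cost, a positive measure whose electrostatic potential solves the Kantorovich dual. For every $N$-electron density $\rho$, we construct a dual charge of mass exactly $N-1$ which screens $\rho$ with bounds independent of $N$. In three dimensions, the Kantorovich and Hartree potentials differ by at most $C\|\rho\|_{L^\infty}^{1/3}$. We deduce that optimal configurations are separated and equidistributed, uniformly in $N$. We also determine exactly when a dual charge of mass $N-1$ can be placed on the support of $\rho$. This is not always possible.
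\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Multimarginal Optimal Transport} with Coulomb cost describes the strong-interaction limit of \emph{Density Functional Theory}, where it is called the \emph{Strictly-Correlated Electrons} (SCE) functional \cite{BDG,CFK,FGG}. Its Kantorovich potential $v$ is, up to a sign, the external potential which holds $N$ classical electrons in a prescribed density $\rho$. The difference between $v$ and the Hartree potential of $\rho$ is the exchange-correlation potential of this model.

Mendl and Lin \cite{ML} proposed to compute $v$ as the Coulomb potential of an auxiliary charge. Lelotte \cite[Thm.~1]{Lel1} proved that such a \emph{dual charge} exists, and can be taken positive and of mass at most $N-1$. He expected that it can be placed on the support $\Omega$ of $\rho$ with mass exactly $N-1$, and obtained this for bounded $\Omega$. In \cite{Lel2}, he proved the conjectured asymptotics of $v$ at infinity \emph{along} $\Omega$; see also \cite{DML}. He deduced that the mass is $N-1$ when $\Omega$ is connected and extends to infinity in a set of directions of positive measure.

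These results say that $\rho$ and its dual charge balance globally, up to one electron. They do not compare the two measures locally. More generally, the bounds on $v$ and on the distance between electrons obtained in \cite{BCD,CDS} deteriorate as $N$ grows. For Jellium, separation and equidistribution are known uniformly in $N$, by an argument of Lieb and its developments \cite{RNS,PRN}; see also the maximum principle of Thoma \cite{Tho}. There, however, the background charge is given and bounded. Here it is an unknown measure, which could a priori concentrate and trap many electrons close to one another.

In this paper, we show that the balance is local. The potentials of $\rho$ and of the dual charge agree up to the potential of a bounded number of electrons at the interparticle distance, whatever the value of $N$. This holds for every $\rho\in L^1$, and it implies that every optimal configuration is rigid. To our knowledge, these are the first pointwise estimates for this problem which are uniform in $N$. We also remove all geometric hypotheses from the mass identity, and we settle the question of the support by a necessary and sufficient condition. We work at zero temperature throughout.

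The mass identity is a short step from \cite{Lel2}, whose dissociation argument we reuse. The screening estimate is the main contribution. Like the Jellium results, it rests on smearing charges and on the maximum principle. The new point is to apply the latter to a second moment of the total potential under the optimal plan.

\section{Theoretical properties of the dual charge}

\subsection{The transport problem and its dual}
Let $d\geq3$ and $N\geq2$. We fix $\rho\in L^1(\R^d,\R_+)$ with $\int\rho=N$ and call $\Omega$ its support. We set $G(x)=|x|^{2-d}$ and, for measures $\mu,\mu'$,
\[
U^\mu=G*\mu,\qquad D(\mu,\mu')=\int U^\mu\d\mu',\qquad D(\mu)=D(\mu,\mu).
\]
Thus $-\Delta U^\mu=c_d\,\mu$ with $c_d>0$. A configuration $X=(x_1,\dots,x_n)$ is identified with the measure $\sum_i\delta_{x_i}$, and its cost is $c(X)=\sum_{i<j}G(x_i-x_j)$. The SCE functional is
\begin{equation}\label{SCE}\tag{SCE}
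\FSCE(\rho)=\min_{\Pro}\int_{\R^{dN}}c\d\Pro,
\end{equation}
where $\Pro$ ranges over the symmetric probability measures with marginals $\rho/N$. By \cite[Thms.~3.4 and 3.6]{BCD}, this number is finite and
\begin{equation}\label{dual}\tag{SCE$_D$}
\FSCE(\rho)=\max_v\Big\{E_N(v)+\int v\rho\Big\},
\end{equation}
where the maximum is taken over bounded Borel functions and
\[
E_N(v)=\inf_{X\in\R^{dN}}\Big\{c(X)-\sum_{i=1}^Nv(x_i)\Big\}.
\]
A maximizer is a \emph{Kantorovich potential}. A \emph{dual charge} is a positive measure $\mu$ such that $U^\mu$ is a Kantorovich potential. We do not require continuity, which may be lost when a charge is swept onto an irregular set.

\subsection{Mass and screening}
Given $\eps\in(0,1)$, we measure the interparticle distance by any length $\ell>0$ such that
\begin{equation}\label{C}\tag{C}
\rho(B_\ell(x))\leq1-\eps\qquad\text{for all }x\in\R^d.
\end{equation}
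Every $\rho\in L^1$ satisfies \eqref{C} for $\ell$ small enough. We write $\eta_t=|B_t|^{-1}\1_{B_t}$, and $\mu_t=\mu*\eta_t$ for any measure $\mu$.

\begin{theorem}[Mass and screening of the dual charge]\label{thm:main}
There exists a dual charge $\rhoext$, with Lipschitz potential $v=U^{\rhoext}$, which has the following properties.
\begin{enumerate}
\item[(i)] $\rhoext(\R^d)=N-1$, and $v(x)=(N-1)|x|^{2-d}+O(|x|^{1-d})$ as $|x|\to\infty$.
\item[(ii)] Whenever \eqref{C} holds,
\begin{equation}\label{eq:screen}
\|v-U^{\rho_\ell}\|_{L^\infty}\leq\frac{C}{\ell^{d-2}},\qquad
\|\nabla(v-U^{\rho_\ell})\|_{L^\infty}\leq\frac{C}{\ell^{d-1}},
\end{equation}
and for every ball $B$ of radius $R\geq\ell$,
\begin{equation}\label{eq:disc}
|\rhoext(B)-\rho(B)|\leq C(R/\ell)^{d-1}.
\end{equation}
The constant $C$ depends only on $d$ and $\eps$.
\item[(iii)] If $\rho\in L^\infty$, then, with $C$ depending only on $d$,
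\[
\|v-U^\rho\|_{L^\infty}\leq C\|\rho\|_{L^\infty}^{1-2/d},\qquad
\|\nabla(v-U^\rho)\|_{L^\infty}\leq C\|\rho\|_{L^\infty}^{1-1/d}.
\]
\item[(iv)] If $D(\rho)<\infty$, then $D(\rho-\rhoext)\leq D(\rho)-2\FSCE(\rho)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:conclusion}.

\begin{remark}
The proof gives (ii)--(iv) for \emph{every} conjugate Kantorovich potential (see Section~\ref{sec:duality}), normalized to vanish at infinity. It gives (i) for all of them when $\Omega$ is unbounded. The smearing of $\rho$ in (ii) is needed because $U^\rho$ may be unbounded.
\end{remark}

\begin{remark}
For $d=3$, item (iii) bounds the exchange-correlation potential by $C\|\rho\|_{L^\infty}^{1/3}$, which is a pointwise counterpart of the Lieb--Oxford inequality. Combining (iv) with that inequality, with the constant $1.58$ of \cite{LLS}, gives $D(\rho-\rhoext)\leq3.16\int\rho^{4/3}$.
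\end{remark}

The same estimates hold for each optimal configuration.

\begin{theorem}[Rigidity of optimal configurations]\label{thm:rigid}
Assume \eqref{C}, and let $X=(x_1,\dots,x_N)$ be any point in the support of any minimizer of \eqref{SCE}. Then
\[
\min_{i\neq j}|x_i-x_j|\geq\frac{\ell}{C},\qquad
\|U^{X_\ell}-U^{\rho_\ell}\|_{L^\infty}\leq\frac{C}{\ell^{d-2}},
\]
and $|X(B)-\rho(B)|\leq C(R/\ell)^{d-1}$ for every ball $B$ of radius $R\geq\ell$. The constant $C$ depends only on $d$ and $\eps$.
\end{theorem}

Theorem~\ref{thm:rigid} is also proved in Section~\ref{sec:conclusion}.

\begin{remark}[Sharpness]
The powers of $\ell$ are forced by scaling. For a uniform ball, a packing argument shows that the separation $\ell/C$ has the right order for every $N$. The threshold $1$ in \eqref{C}, which is that of \cite{CDS}, cannot be raised. Indeed, a ball of mass larger than $1$ contains two electrons with positive probability, however small its radius. We do not optimize $C$, and we do not know whether versions with a position-dependent length $\ell(x)$ hold.
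\end{remark}

\subsection{Support}
Let $\Capa$ denote the Newtonian capacity. Recall that $\Omega$ is \emph{thin at infinity} if
\[
\sum_{j\geq1}2^{-j(d-2)}\Capa\big(\Omega\cap\{2^j\leq|x|<2^{j+1}\}\big)<\infty.
\]

\begin{theorem}[Dual charges on the support of $\rho$]\label{thm:support}
There exists a dual charge of mass $N-1$ supported in $\Omega$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Omega$ is not thin at infinity;
\item[(b)] $\rho$ is concentrated on a Borel set of finite capacity.
\end{enumerate}
If both fail, every finite dual charge supported in $\Omega$ has mass strictly less than $N-1$.
\end{theorem}

Theorem~\ref{thm:support} is proved in Section~\ref{sec:support}.

\begin{remark}[Counterexamples]
Conditions (a) and (b) can both fail, even for connected $\Omega$. In $\R^3$, let $\rho$ be constant on the horn
\[
\Omega=\{(t,x')\in\R\times\R^2:\ t\geq1,\ |x'|\leq e^{-\sqrt t}\},
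\]
a set of the type considered in \cite{Zor}. A cylinder of length $L$ and radius $a\ll L$ has capacity of order $L/\log(L/a)$, so the $j$-th dyadic piece of $\Omega$ has capacity of order $2^{j/2}$. Hence $\Omega$ is thin at infinity and its interior has infinite capacity. So does every subset of full measure, because a superharmonic function which is at least $1$ almost everywhere on an open set is so everywhere on it. For $d\geq4$, an infinite cylinder gives an example in the same way.
\end{remark}

\section{Proofs}

We will use the following consequence of Newton's theorem. If $\mu$ is a positive measure or a finite signed measure, then
\begin{equation}\label{eq:newton}
R^{d-2}\times\big(\text{mean of $U^\mu$ over $\partial B_R$}\big)\xrightarrow[R\to\infty]{}\mu(\R^d).
\end{equation}
In particular, the potential of a signed measure of positive total mass is positive somewhere.

\subsection{On duality theory}\label{sec:duality}
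For a bounded function $u$, set
\[
u^c(x)=\inf_{Y\in\R^{d(N-1)}}\Big\{U^Y(x)+c(Y)-\sum_ju(y_j)\Big\}.
\]
We call $u$ \emph{conjugate} if $u=u^c$. The next lemma is standard \cite[Lem.~3.3]{BCD}. We include a proof because we need it for the untruncated cost.

\begin{lemma}\label{lem:conj}
Let $u_0$ be a Kantorovich potential with $E_N(u_0)=0$. There is a conjugate Lipschitz Kantorovich potential $u\geq u_0$, and $u=u_0$ holds $\rho$-almost everywhere.
\end{lemma}

\begin{proof}
For bounded $u$ we have $|u^c|\leq(N-1)\sup|u|$. The infimum defining $u^c(x)$ may thus be restricted to those $Y$ which stay at a fixed positive distance from $x$. Hence $u^c$ is Lipschitz. Note also that $E_N(u)=\inf(u^c-u)$.

Let $u_{n+1}=(u_n^c+(N-1)u_n)/N$. Averaging over $i$ the inequalities $u_n^c(x_i)+\sum_{j\neq i}u_n(x_j)\leq c(X)$ gives $E_N(u_{n+1})\geq0$. Therefore $u_n\leq u_{n+1}\leq u_n^c\leq u_0^c$. So $u_n$ increases to a bounded function $u$, and $u_n^c$ decreases to $u^c$. The recursion then gives $u=u^c$. Finally $\int u\rho\leq\FSCE(\rho)=\int u_0\rho$, which concludes the proof.
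\end{proof}

From now on, $u$ is any conjugate Kantorovich potential, $\Pro$ is any minimizer of \eqref{SCE}, and $\Gamma=\supp\Pro$. We write $\E$ for the expectation over $X$ under $\Pro$, so that $\E X=\rho$. Put
\[
u_\infty=\inf_Y\Big\{c(Y)-\sum_ju(y_j)\Big\},\qquad g(Y)=c(Y)-\sum_ju(y_j)-u_\infty,
\]
and $v=u-u_\infty$. Then $v$ is a Kantorovich potential and
\begin{equation}\label{eq:inf}
v(x)=\inf_Y\{U^Y(x)+g(Y)\},\qquad\inf g=0.
\end{equation}
Hence $v$ is nonnegative, superharmonic and tends to $0$ at infinity. As in \cite{Lel1}, Riesz's decomposition theorem gives $v=U^\nu$ for a positive measure $\nu$.

A \emph{barrier} is a pair $(Y,b)$, where $Y$ is a configuration of at most $N-1$ points and $b\geq0$, such that $U^Y+b\geq v$ on $\R^d$. It \emph{touches at $y$} if equality holds at $y$.

Consider a sequence of barriers with $b$ bounded. Along a subsequence, $b$ converges and each point converges or tends to infinity. Discarding the latter points, we obtain a limit which is again a barrier. Applying this to minimizing sequences in \eqref{eq:inf}, we see that there is a barrier with $b=0$, and that every point of $\R^d$ is touched by some barrier.

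The function $c(X)-\sum_iu(x_i)$ is lower semicontinuous, nonnegative and zero $\Pro$-almost everywhere. It therefore vanishes on $\Gamma$. Consequently $c$ is bounded on $\Gamma$, and
\begin{equation}\label{eq:opt}
\big(X\setminus x_i,\ g(X\setminus x_i)\big)\text{ is a barrier touching at }x_i
\end{equation}
for all $X\in\Gamma$ and all $i$.

\begin{lemma}\label{lem:mass}
Let $K\leq N-1$ be the least number of points of $Y$ among all barriers $(Y,0)$. Then $v(x)=K|x|^{2-d}+O(|x|^{1-d})$ at infinity, and $\nu(\R^d)=K$. If $\Omega$ is unbounded, then $K=N-1$.
\end{lemma}

\begin{proof}
The upper bound on $v$ follows from the definition of $K$. For the lower bound, we claim that there is $R$ such that every barrier touching at a point outside $B_R$ has at least $K$ points in $B_R$. Otherwise, there are barriers $(Y^{(n)},b_n)$ with fewer than $K$ points in $B_n$ which touch outside $B_n$. Since $v$ vanishes at infinity, $b_n\to0$. A limit barrier then contradicts the minimality of $K$. Thus $v(x)\geq K(|x|+R)^{2-d}$ outside $B_R$. The value of the mass follows from \eqref{eq:newton}.

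If $\Omega$ is unbounded, take $X^{(n)}\in\Gamma$ whose point $z_n$ of largest norm tends to infinity. Along a subsequence, $J$ of the other points converge and $N-1-J$ escape. By \eqref{eq:opt}, $g(X^{(n)}\setminus z_n)\leq v(z_n)\to0$. The $J$ limit points thus form a barrier with $b=0$, and $J\geq K$. All points of $X^{(n)}$ are within $2|z_n|$ of $z_n$, so \eqref{eq:opt} also gives
\[
K=\lim_n|z_n|^{d-2}v(z_n)\geq J+2^{2-d}(N-1-J).
\]
This forces $K=J=N-1$.
\end{proof}

\subsection{Local estimates}
Let $k_t=G-G*\eta_t$. By Newton's theorem, $k_t$ is nonnegative, nondecreasing in $t$, vanishes outside $B_t$, and satisfies $G-\frac d2t^{2-d}\leq k_t\leq G$. Define
\[
s_t=k_t*\nu=v-v*\eta_t.
\]
This continuous function measures the height of the peaks of $v$ below the scale $t$. If $\Psi=U^Y+b-v$ and $y$ is not a point of $Y$, then
\begin{equation}\label{eq:mean}
\Psi*\eta_t(y)=\Psi(y)+s_t(y)-k_t*Y(y).
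\end{equation}
In particular, if $(Y,b)$ is a barrier touching at $y$, then
\begin{equation}\label{eq:touch}
k_t*Y(y)\leq s_t(y),\qquad\Psi*\eta_t(y)\leq s_t(y).
\end{equation}

From now on, $C$ denotes constants depending only on $d$ and $\eps$. The next lemma says that a high peak of $v$ carries almost a full unit of charge.

\begin{lemma}\label{lem:peak}
If $\nu(B_\tau(a))\leq1-\eps/2$, then $\int_{B_\tau(a)}G(z-a)\d\nu(z)\leq C\tau^{2-d}$.
\end{lemma}

\begin{proof}
By translation and scaling, we may take $a=0$ and $\tau=1$. Fix $h=h(d,\eps)\leq1/4$ with $d2^{d-3}\leq\frac\eps4h^{2-d}$. On $\partial B_h$, the function $s_{1/2}$ is at most the potential of $\1_{B_1}\nu$. By Newton's theorem, the mean of this potential over $\partial B_h$ is at most $(1-\eps/2)h^{2-d}$. So there is $y\in\partial B_h$ with
\[
s_{1/2}(y)\leq(1-\eps/2)h^{2-d}.
\]
Let $(Y,b)$ touch at $y$, and let $\Psi=U^Y+b-v\geq0$. By \eqref{eq:touch}, every point $z$ of $Y$ satisfies
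\[
|z-y|^{2-d}\leq s_{1/2}(y)+d2^{d-3}\leq(1-\eps/4)h^{2-d}.
\]
Hence $Y$ has no point in $B_r$, for some $r=r(d,\eps)\in(0,h]$. Since $B_r\subset B_{1/2}(y)$, we get from \eqref{eq:mean} and \eqref{eq:touch}
\[
s_r(0)\leq\Psi*\eta_r(0)\leq(2r)^{-d}\,\Psi*\eta_{1/2}(y)\leq C.
\]
We conclude with $G\leq k_r+\frac d2r^{2-d}$.
\end{proof}

For $X\in\Gamma$, we introduce
\[
m(X)=\min_ig(X\setminus x_i)\in[0,\sup v],\qquad\Phi_X=U^X+m(X)-v.
\]
Up to a constant, $\Phi_X$ is the total potential of the electrons and of the dual charge. Taking in \eqref{eq:opt} an index which realizes the minimum, we find
\begin{equation}\label{eq:pos}
\Phi_X\geq0\quad\text{on }\R^d.
\end{equation}
On the other hand, \eqref{eq:opt} gives $U^{X\setminus x_i}(x_i)+m(X)\leq v(x_i)$ for every $i$. As $U^{X\setminus x_i}$ is superharmonic, every bounded radial probability density $\zeta$ with compact support satisfies
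\begin{equation}\label{eq:part}
\Phi_X*\zeta(x_i)\leq G*\zeta(0)+(v-v*\zeta)(x_i).
\end{equation}

\subsection{The screening estimate}
Theorems~\ref{thm:main} and~\ref{thm:rigid} rest on the following bound.

\begin{proposition}\label{prop:key}
Assume \eqref{C} with $\ell=1$. Then $s_1\leq C$ on $\R^d$, and $\Phi_X*\eta_1\leq C$ on $\R^d$ for all $X\in\Gamma$.
\end{proposition}

\begin{proof}
Let $\delta\in(0,\frac1{4d}]$, to be chosen at the end. Constants written $C_\delta$ may depend on $d$, $\eps$ and $\delta$. Those written $C$ do not depend on $\delta$.

We use the probability density $\chi(x)=2^{-d}e^{-|x|_1}$, where $|\cdot|_1$ is the $\ell^1$-norm. It varies by a factor at most $e^{\sqrt d\,r}$ over a distance $r$. Hence, for every positive measure $\mu$,
\begin{equation}\label{eq:chi}
\tfrac12\,\chi*\mu\leq\chi*\mu_\delta\leq2\,\chi*\mu,\qquad\text{and}\qquad\eta_1\leq C\,\chi*\eta_\delta.
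\end{equation}
It also satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poinc}
\int\chi\,\Big|f-\int\chi f\Big|^2\leq4\int\chi\,|\nabla f|^2,
\end{equation}
by \cite[Lem.~2.1]{BL} and tensorization. We set
\[
\phi_X=\Phi_X*\eta_\delta,\qquad w=\E\phi_X,\qquad Q=\E\phi_X^2-\tfrac12w^2,
\]
\[
S=\sup_{X\in\Gamma}\sup_{\R^d}\phi_X,\qquad M=\sup_{\R^d}\chi*w.
\]
We have $\phi_X=m(X)+U^{X_\delta-\nu_\delta}$. Thus $\phi_X$ is $C^1$ and tends to $m(X)$ at infinity. Moreover $\phi_X$, $\nabla\phi_X$ and $\Delta\phi_X$ are bounded uniformly in $X$, by constants which at this stage depend on $N$ and $v$. In particular $S<\infty$. Note that
\begin{equation}\label{eq:Q}
\tfrac12w^2\leq Q\leq Sw.
\end{equation}

\medskip\noindent\emph{Step 1. The mean controls all configurations:}
\begin{equation}\label{eq:step1}
s_1\leq CM,\qquad S\leq CM+C_\delta.
\end{equation}
Fix $x$. By \eqref{C}, the ball $B_1(x)$ contains no point of $X$ with probability at least $\eps$. On this event, $\Phi_X*\eta_1(x)\geq s_1(x)$ by \eqref{eq:mean} and \eqref{eq:pos}. Therefore $\eps s_1(x)\leq\E\,\Phi_X*\eta_1(x)\leq CM$, by \eqref{eq:chi}.

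Next, $X_\delta-\nu_\delta$ has total mass $N-K\geq1$. By \eqref{eq:newton}, $\phi_X$ exceeds its limit at infinity somewhere, so it attains its maximum. It is subharmonic outside the closed balls $\overline B_\delta(x_i)$. The maximum is thus attained at a point $y$ of one of these balls. There, \eqref{eq:pos} and \eqref{eq:part} give
\[
\phi_X(y)\leq2^d\,\Phi_X*\eta_{2\delta}(x_i)\leq C_\delta+2^ds_1(x_i).
\]
This proves \eqref{eq:step1}.

\medskip\noindent\emph{Step 2. A differential inequality.} Let $\theta$ denote quantities of the form $C\delta S+C_\delta$ with positive constants. We claim that, everywhere on $\R^d$,
\begin{equation}\label{eq:step2}
\Delta(\chi*Q)\geq\Big(\frac{c_d\eps}4\,\chi*w-\theta\Big)\,\chi*\rho-\theta\,\chi*\nu.
\end{equation}
By translation, it suffices to prove this at the origin. We have $\Delta\phi_X=c_d(\nu_\delta-X_\delta)$ and $\E|\nabla\phi_X|^2\geq|\nabla w|^2$. Hence
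\begin{equation}\label{eq:lap}
\int\chi\,\Delta Q\geq\int\chi|\nabla w|^2+c_dI,\qquad
I:=\int\chi\big(w\nu_\delta+w\rho_\delta-2\,\E[\phi_XX_\delta]\big).
\end{equation}

We estimate $I$ on a grid. Let $\tau=\delta^3$. Partition $\R^d$ into half-open cubes $\Lambda$ of side $\delta^2$, and let $L$ be the $2\tau$-neighbourhood of their faces. When the grid is translated uniformly at random, a given point belongs to $L$ with probability at most $4d\delta$. We may therefore choose the grid so that
\begin{equation}\label{eq:layer}
\int_L\chi\d\nu\leq4d\delta\int\chi\d\nu.
\end{equation}
Let $\zeta=\eta_\delta*\eta_\delta$ and $k=G-G*\zeta$. Then $0\leq k\leq G$, and $k$ vanishes outside $B_{2\delta}$. Set
\[
s=k*\nu=v-v*\zeta,\qquad\psi_X=\Phi_X*\zeta=\phi_X*\eta_\delta,\qquad W=\E\psi_X.
\]
For each cube, let $a_\Lambda$ be a maximum point of $s$ on $\overline\Lambda$.

If $0\leq f\leq S$, then $f*\eta_\delta$ is $(dS/\delta)$-Lipschitz, so it oscillates by at most $C\delta S$ on each cube. Moreover $\chi$ varies by a factor $1+O(\delta)$ over a distance $\delta$. For every finite positive measure $\mu$, we have $\int\chi f\mu_\delta=\int(\chi f)*\eta_\delta\d\mu$, and therefore
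\begin{equation}\label{eq:riemann}
\Big|\int\chi f\mu_\delta-\sum_\Lambda\chi(a_\Lambda)\,(f*\eta_\delta)(a_\Lambda)\,\mu(\Lambda)\Big|\leq C\delta S\int\chi\d\mu.
\end{equation}
Applying this to the three terms of $I$ gives
\begin{equation}\label{eq:IT}
I\geq\sum_\Lambda\chi(a_\Lambda)T_\Lambda-\theta\int\chi\d(\nu+\rho),
\end{equation}
where
\[
T_\Lambda=W(a_\Lambda)\big(\nu(\Lambda)+\rho(\Lambda)\big)-2\,\E\big[\psi_X(a_\Lambda)X(\Lambda)\big].
\]

Fix a cube, and write $a=a_\Lambda$ and $n=\rho(\Lambda)\leq1-\eps$. By \eqref{eq:part}, the oscillation bound and the choice of $a$,
\begin{equation}\label{eq:occ}
\psi_X(a)\leq s(a)+\theta\qquad\text{whenever }X(\Lambda)\geq1.
\end{equation}
We show that $T_\Lambda\geq\frac\eps2W(a)n-R_\Lambda$, with a remainder $R_\Lambda$ which depends on the type of the cube.

\smallskip
\emph{Light cubes: $\nu(B_\tau(a))\leq1-\eps/2$.} Lemma~\ref{lem:peak} gives $s(a)\leq C\tau^{2-d}+\tau^{2-d}\nu(B_{2\delta}(a))$. By \eqref{eq:occ}, $T_\Lambda\geq W(a)n-2n(s(a)+\theta)$. We may thus take
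\[
R_\Lambda=\theta n+C_\delta\,n\,\nu(B_{2\delta}(a)).
\]

\emph{Heavy cubes: $\nu(B_\tau(a))>1-\eps/2$ and $B_\tau(a)\subset\Lambda$.} Since $\E X(\Lambda)=n$, we can write
\[
T_\Lambda=W(a)\big(\nu(\Lambda)-n\big)+2\,\E\big[(n-X(\Lambda))\,(\psi_X(a)-s(a))\big].
\]
Here $\nu(\Lambda)-n\geq\eps/2\geq\eps n/2$. If $X(\Lambda)\geq1$, then $n-X(\Lambda)<0$, and by \eqref{eq:occ} the product in the expectation is at least $-\theta X(\Lambda)$. If $X(\Lambda)=0$, then $X$ has no point in $B_\tau(a)$, and
\[
\psi_X(a)-s(a)=\Phi_X(a)-k*X(a)\geq-\tau^{2-d}X(B_{2\delta}(a)).
\]
As $\E X(B_{2\delta}(a))\leq1$, we may take $R_\Lambda=\theta n$.

\smallskip
\emph{Bad cubes: all the others.} We use $T_\Lambda\geq W(a)n-2S$ and take $R_\Lambda=2S$. For a bad cube, the ball $B_\tau(a)$ is contained in $L$ and has $\nu$-mass at least $1/2$. Each point of $\R^d$ belongs to at most $3^d$ of these balls. By \eqref{eq:layer},
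\[
\sum_{\Lambda\text{ bad}}\chi(a_\Lambda)\leq C\int_L\chi\d\nu\leq C\delta\int\chi\d\nu.
\]

We now sum the remainders. Since $3\delta\leq1$, condition \eqref{C} gives
\[
\sum_\Lambda\chi(a_\Lambda)\rho(\Lambda)\nu(B_{2\delta}(a_\Lambda))\leq C\int\chi(z)\rho(B_{3\delta}(z))\d\nu(z)\leq C\int\chi\d\nu.
\]
Hence $\sum_\Lambda\chi(a_\Lambda)R_\Lambda\leq\theta\int\chi\d(\nu+\rho)$. With \eqref{eq:IT} and one more application of \eqref{eq:riemann}, we obtain
\begin{equation}\label{eq:I}
I\geq\frac\eps2\int\chi w\rho_\delta-\theta\int\chi\d(\nu+\rho).
\end{equation}
Finally, let $\overline w=\int\chi w$. Young's inequality and the bound $\rho_\delta\leq|B_\delta|^{-1}$ give
\[
\frac{c_d\eps}2\,w\rho_\delta\geq\frac{c_d\eps}2\,\overline w\rho_\delta-\frac14|w-\overline w|^2-C_\delta\,\rho_\delta.
\]
After integration against $\chi$, the middle term is absorbed by the gradient term of \eqref{eq:lap}, thanks to \eqref{eq:poinc}. Together with \eqref{eq:I} and \eqref{eq:chi}, this proves \eqref{eq:step2}.

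\medskip\noindent\emph{Step 3. Maximum principle.} We now fix $\theta=C\delta S+C_\delta$ such that \eqref{eq:step2} holds, and set
\[
\lambda=2\theta/c_d,\qquad H=\chi*(Q+\lambda w).
\]
The function $H$ is $C^2$, because $\chi\in W^{1,1}$ and $Q+\lambda w$ has a bounded continuous gradient. From $\Delta w=c_d(\nu_\delta-\rho_\delta)$, \eqref{eq:chi} and \eqref{eq:step2}, we get
\begin{equation}\label{eq:H}
\Delta H\geq\Big(\frac{c_d\eps}4\,\chi*w-5\theta\Big)\,\chi*\rho.
\end{equation}

Let us check that $H$ attains its maximum. By dominated convergence, it has a limit $H_\infty$ at infinity. Write $p_X=U^{X_\delta-\nu_\delta}$ and $\overline m=\E m(X)\geq0$. Expanding the squares in $Q$ and discarding $\E p_X^2-\frac12(\E p_X)^2\geq0$, we find
\[
H-H_\infty\geq\chi*\E\big[(2m(X)-\overline m+\lambda)\,p_X\big].
\]
The right-hand side is the potential of a finite signed measure of total mass $(\overline m+\lambda)(N-K)>0$. By \eqref{eq:newton}, $H>H_\infty$ somewhere. So $H$ attains its maximum at a point $y_0$.

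We have $\Delta H(y_0)\leq0$ and $\chi*\rho(y_0)>0$. Thus \eqref{eq:H} gives $\chi*w(y_0)\leq C\theta$. By Jensen's inequality and \eqref{eq:Q},
\[
\tfrac12M^2\leq\sup H=H(y_0)\leq(S+\lambda)\,\chi*w(y_0)\leq C(S+\theta)\theta.
\]
Combining this with \eqref{eq:step1} yields
\[
S^2\leq C\delta S^2+C_\delta(S+1).
\]
We choose $\delta=\delta(d,\eps)$ such that $C\delta\leq1/2$. Since $S$ is finite, it is bounded in terms of $d$ and $\eps$ only. The proposition follows, because $s_1\leq CM\leq CS$ and $\Phi_X*\eta_1\leq C\chi*\phi_X\leq CS$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rigid}}\label{sec:conclusion}
We first prove Theorem~\ref{thm:rigid}, and items (ii)--(iv) for the charge $\nu$. The change of variables $\rho\mapsto\ell^d\rho(\ell\,\cdot)$, $v\mapsto\ell^{d-2}v(\ell\,\cdot)$ reduces (ii) and Theorem~\ref{thm:rigid} to the case $\ell=1$.

\medskip\noindent\emph{Potentials.} For $X\in\Gamma$, Proposition~\ref{prop:key} gives
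\[
0\leq\Phi_X*\eta_1=U^{X*\eta_1}+m(X)-v+s_1\leq C.
\]
Going to infinity, we see that $m(X)\leq C$. Hence $|U^{X*\eta_1}-v|\leq C$. Taking the expectation gives $|U^{\rho_1}-v|\leq C$, and therefore also $|U^{X*\eta_1}-U^{\rho_1}|\leq C$.

\medskip\noindent\emph{Separation.} Let $(Y,b)$ touch at $y$. By \eqref{eq:touch}, $k_1*Y(y)\leq C$. So $Y$ has no point in $B_{2r}(y)$, for some $r=r(d,\eps)\in(0,1/2]$. By \eqref{eq:opt}, the points of any $X\in\Gamma$ are at least $2r$ apart.

\medskip\noindent\emph{Gradient.} With the same barrier, $\Psi=U^Y+b-v$ is nonnegative and subharmonic in $B_{2r}(y)$. Also $\Psi*\eta_1(y)\leq C$ by \eqref{eq:touch}. Hence $\Psi\leq C$ on $B_r(y)$.

Let $f=v-U^{\rho_1}$. On $B_r(y)$, the function $f+\Psi$ is bounded by $C$, and so is its Laplacian $c_d\rho_1$. Its gradient is thus bounded by $C$ on $B_{r/2}(y)$. Since $\Psi\geq0=\Psi(y)$, we obtain
\[
f(y')\leq f(y)+C|y'-y|\qquad\text{for }|y'-y|<r/2.
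\]
As $y$ is arbitrary, $f$ is $C$-Lipschitz. This completes the proof of \eqref{eq:screen}.

\medskip\noindent\emph{Discrepancy.} By separation, $X*\eta_1\leq C$. So $U^{X*\eta_1}-U^{\rho_1}$ is bounded and has a bounded Laplacian, and its gradient is bounded by $C$. Consequently, for $\mu=\nu$ and for $\mu=X*\eta_1$, every compactly supported Lipschitz function $\varphi$ satisfies
\[
\Big|\int\varphi\d(\mu-\rho_1)\Big|\leq C\int|\nabla\varphi|.
\]
We take for $\varphi$ radial cut-offs of unit width approximating $\1_B$ from above and from below. By \eqref{C}, the points within distance $3$ of $\partial B$ have $\rho$-mass at most $CR^{d-1}$. This gives \eqref{eq:disc} for $\nu$ and ends the proof of Theorem~\ref{thm:rigid}.

\medskip\noindent\emph{Item \textup{(iii)}.} Apply (ii) with $\eps=1/2$ and $|B_\ell|\,\|\rho\|_{L^\infty}=1/2$. Then use $U^\rho-U^{\rho_\ell}=k_\ell*\rho$, together with $\|k_\ell\|_{L^1}\leq C\ell^2$ and $\|\nabla k_\ell\|_{L^1}\leq C\ell$.

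\medskip\noindent\emph{Item \textup{(iv)}.} Let $\overline\Phi=\E\Phi_X=U^\rho+\overline m-v\geq0$. By \eqref{eq:opt}, $\sum_iv(x_i)\geq2c(X)+Nm(X)$ on $\Gamma$. Taking the expectation gives $\int\overline\Phi\rho\leq D(\rho)-2\FSCE(\rho)$. Moreover
\[
D(\rho-\nu)=\int\overline\Phi\rho-\int\overline\Phi\d\nu-\overline m(N-K)\leq\int\overline\Phi\rho.
\]

\medskip\noindent\emph{Item \textup{(i)}.} If $K=N-1$, we take $\rhoext=\nu$ and use Lemma~\ref{lem:mass}. Otherwise, by the same lemma, $\Omega$ is contained in a ball $B_{R_0}$. Following \cite[Rem.~2]{Lel1}, we add the missing charge on a sphere. Let $q=N-1-K$ and $R=NR_0$, let $\omega$ be the uniform probability measure on $\partial B_R$, and set $\rhoext=\nu+q\omega$.

We have $U^\omega\leq R^{2-d}$, with equality on $\Omega$. So $\rhoext$ is a dual charge, and it satisfies (i). Any $\ell$ satisfying \eqref{C} is at most $R_0$. Thus $qU^\omega\leq\ell^{2-d}$ and $q|\nabla U^\omega|\leq(d-2)\ell^{1-d}$. Hence \eqref{eq:screen} still holds, and with it \eqref{eq:disc} and (iii). Finally, $D(\rho-\nu,\omega)\geq(N-K)R^{2-d}\geq qD(\omega)$. Therefore $D(\rho-\rhoext)\leq D(\rho-\nu)$, and (iv) holds as well. \qed

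\subsection{Proof of Theorem~\ref{thm:support}}\label{sec:support}
We recall some facts on balayage; see \cite[Chaps.~II, IV, V]{Land} and \cite{Zor}. For a Borel set $A$, let $h_A\leq1$ be the smallest nonnegative superharmonic function which equals $1$ quasi-everywhere on $A$, that is, outside a set of zero capacity.
\begin{enumerate}
\item[(B1)] For every finite positive measure $\nu$, there is a positive measure $\nu^A$ supported in $\overline A$, of mass $\int h_A\d\nu$, such that $U^{\nu^A}\leq U^\nu$ with equality quasi-everywhere on $A$.
\item[(B2)] If $\Capa(A)<\infty$, then $h_A=U^{\gamma_A}$ for a positive measure $\gamma_A$ supported in $\overline A$, of mass $\Capa(A)$.
\item[(B3)] If $\Omega$ is not thin at infinity, then $h_\Omega\equiv1$. If it is, then $h_\Omega=U^\gamma$ for a positive measure $\gamma$ supported in $\Omega$, possibly of infinite mass.
\item[(B4)] Sets of zero capacity are negligible for the Lebesgue measure and for every positive measure with bounded potential. Moreover $\Capa\{U^\mu>t\}\leq\mu(\R^d)/t$ for $\mu\geq0$ and $t>0$.
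\end{enumerate}

\medskip\noindent\emph{Sufficiency.} If $\rho$ is concentrated on $A$ and $t\geq0$, then $U^{\nu^A}+th_A\leq v+t$, with equality $\rho$-almost everywhere. So this function is a Kantorovich potential. In case (a), $\Omega$ is unbounded, and $\nu^\Omega$ has mass $N-1$ by Lemma~\ref{lem:mass}, (B1) and (B3). In case (b), we may assume $A\subset\Omega$, and $0<\Capa(A)<\infty$. Then $\nu^A+t\gamma_A$ has mass $N-1$ for a suitable $t\geq0$.

\medskip\noindent\emph{Necessity.} Assume that (a) and (b) both fail. In particular $\Omega$ is unbounded. Let $\mu$ be a finite dual charge supported in $\Omega$. By Lemma~\ref{lem:conj}, we can choose $v=U^\nu$ as in Section~\ref{sec:duality} and $t\in\R$ such that $U^\mu\leq v+t$, with equality $\rho$-almost everywhere. If $t>0$, then $\rho$ is concentrated on $\{U^\mu>t/2\}$, which has finite capacity by (B4). This is excluded, so $U^\mu\leq v$.

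Since $\Omega$ is unbounded and $\rho$ has no atoms, there are configurations $(z_n,Y^{(n)})\in\Gamma$ such that $|z_n|\to\infty$ and the $Y^{(n)}$ are pairwise distinct. Let $b_n=g(Y^{(n)})\leq v(z_n)\to0$. Along a subsequence, the barriers $(Y^{(n)},b_n)$ converge to a barrier $(Y,0)$. No point escapes, because $K=N-1$. Thus $Y^{(n)}\to Y=(y_1,\dots,y_{N-1})$ in $\R^{d(N-1)}$. The $y_j$ are distinct, because $c$ is bounded on $\Gamma$.

With $h=h_\Omega=U^\gamma$, we have
\[
\mu(\R^d)=\int h\d\mu=\int U^\mu\d\gamma\leq\int v\d\gamma\leq\int U^Y\d\gamma=\int h\d Y\leq N-1.
\]
Suppose that $\mu(\R^d)=N-1$, so that equality holds throughout. Then $v=U^Y$ on $\supp\gamma$, by continuity. Also $\int h\d\nu=\int h\d Y=N-1$, so neither $\nu$ nor $Y$ charges $\{h<1\}$.

Let $O=\{h<1\}\setminus\supp\gamma$. By the strong maximum principle, $O$ is a union of components of $\R^d\setminus\supp\gamma$. Hence $\partial O\subset\supp\gamma$. The function $U^Y-v$ is harmonic in $O$, continuous on $\overline O$, and vanishes on $\partial O$ and at infinity. Therefore
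\begin{equation}\label{eq:O}
v=U^Y\quad\text{on }O.
\end{equation}
Furthermore $h=1$ almost everywhere outside $O$, while the spherical means of the potential $h$ tend to $0$. It follows that $|B_R\setminus O|=o(R^d)$ as $R\to\infty$.

Let $e_n=|Y^{(n)}-Y|$, which is positive for large $n$. Along a subsequence, $(Y^{(n)}-Y)/e_n$ converges to a unit vector $(\xi_1,\dots,\xi_{N-1})$. By \eqref{eq:opt} and the inequality $v\leq U^Y$,
\[
0\leq b_n=v(z_n)-U^{Y^{(n)}}(z_n)\leq U^Y(z_n)-U^{Y^{(n)}}(z_n)=o(e_n).
\]
On the other hand, $U^{Y^{(n)}}+b_n-U^Y\geq0$ on $O$ by \eqref{eq:O}. Dividing by $e_n$ and passing to the limit, we obtain
\[
f(x):=-\sum_j\xi_j\cdot\nabla G(x-y_j)\geq0\qquad\text{for all }x\in O.
\]
The function $f$ is harmonic on the connected set $\R^d\setminus\{y_1,\dots,y_{N-1}\}$. It is not identically zero, since it is singular at some $y_j$, and it is $O(|x|^{1-d})$ at infinity. Its multipole expansion therefore reads
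\[
f(x)=|x|^{2-d-p}\big(P(x/|x|)+o(1)\big),
\]
where $P$ is a nonzero spherical harmonic of degree $p\geq1$. Since $P$ has mean zero, $f$ is negative far enough along some open cone. This part of the cone meets $O$, because $|B_R\setminus O|=o(R^d)$. This contradiction shows that $\mu(\R^d)<N-1$. \qed

\end{document}
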